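\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\GRA}{\mathrm{GRA}}
\newcommand{\CGA}{\mathrm{CGA}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\CGNFO}{\mathrm{CGNFO}}
\newcommand{\Adj}{\mathrm{Adj}}
\newcommand{\Rt}{\mathrm{Right}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\Same}{\mathrm{Same}}
\newcommand{\Next}{\mathrm{Next}}
\newcommand{\Hor}{\mathrm{Hor}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}

\title{A decidability dichotomy for algebraic extensions\\ of guarded logic}
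\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Jaakkola and Kuusisto proposed to classify fragments of first-order logic by the relation operators that generate them. We carry out such a classification for an infinite family of systems: all extensions of the clique-guarded algebra by operators definable with existential first-order formulas, with equality and negated atoms allowed. Every such extension either reduces to the clique-guarded negation fragment, and is then decidable and has the finite model property, or has undecidable satisfiability and finite satisfiability problems. For finitely many operators of fixed arities, the decidable cases are \textsc{2ExpTime}-complete, and an algorithm tells which case holds. Thus the family has a largest decidable member, and that member is essentially guarded negation.
\end{abstract}

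\section{Introduction}

The classical decision problem ended with a complete map: for each quantifier prefix class of first-order logic $\mathrm{FO}$, it is known whether satisfiability is decidable \cite{BGG}. The fragments studied since then have mostly been charted one at a time.

The guarded fragment $\GF$ \cite{ABN} is a case in point. It is \textsc{2ExpTime}-complete \cite{Gr1}, and it has been enlarged repeatedly at no cost in complexity. First came the loosely guarded \cite{vB}, clique-guarded \cite{Gr2} and packed \cite{Marx} fragments. Then came the guarded negation fragment and its clique-guarded version $\CGNFO$ \cite{BCS}. On the other hand, $\GF$ becomes undecidable with functional relations, counting or transitivity \cite{Gr1,GMV}, and inequalities or negated atoms in queries have the same effect on much weaker logics \cite{GIKK}. These results leave a basic question open: \emph{can the list of decidable extensions be continued, or has it come to an end?}

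The program of Jaakkola and Kuusisto \cite{JK} gives this question a precise form. They present a logic as an algebra generated by \emph{relation operators}, show that $\GF$ corresponds to six such operators, and ask for classifications of the systems generated by other operator sets. Our question then becomes: which operators can be added?

\medskip
\noindent\textbf{Our contributions.}
We answer this for all \emph{existential operators}, that is, those defined by formulas $\exists\bar y\,\theta$ with $\theta$ quantifier-free. This class contains the seven operators that generate $\mathrm{FO}$ in \cite{JK}, as well as composition, counting quantifiers, and all conjunctive queries with inequalities and negated atoms. Through complementation it also covers every universal axiom, such as transitivity or a key constraint. Our base system is the \emph{clique-guarded algebra} $\CGA$. It is the guarded algebra of \cite{JK} with one more operator, $\Delta$, which supplies loose guards.

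We define a combinatorial property of operators, called \emph{tameness}, and prove the following.
\begin{enumerate}
\item Any set of tame operators can be added to $\CGA$. The result reduces to $\CGNFO$, so it is decidable and has the finite model property.
\item Adding a single existential operator that is not tame makes both satisfiability and finite satisfiability undecidable.
\item Tameness can be decided from the formula that defines the operator.
\end{enumerate}
So within this family, decidability coincides with the finite model property, two harmless operators are always harmless together, and there is a largest decidable system. The main work is in item 2, where a grid has to be extracted from an arbitrary universal sentence about which we know only that it is not tame.

The theorem has two limits. It does not cover operators whose definitions need quantifier alternation, and it uses $\Delta$. We remove $\Delta$ only for operators given by conjunctive queries (Section~\ref{sec:nodelta}).

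\medskip
\noindent\textbf{Further notes on related work.}
The articles \cite{JK,J} classify particular operator sets. The closest maximality result that we know is that the adjacent fragment cannot be enlarged by allowing more argument sequences in atoms \cite{BKP}. Lindstr\"om theorems for guarded and modal logics \cite{BCV,OP} assume an invariance property, whereas we derive one from decidability. Ten Cate and Comer \cite{CC} characterize guarded negation from below, as the least extension of $\GF$ with interpolation. Our result bounds it from above. Modal logics over universally axiomatized frames are studied in \cite{MO}. There, as in work on $\GF$ with distinguished relations (e.g.\ \cite{Fiuk}), axioms constrain designated symbols only. An operator can be applied to any term, so our setting is different.

Several of our tools are standard. The lifts of Section~\ref{sec:algebra} are a simple relative of the covers used for guarded logics \cite{HO}. Combining the sunflower lemma \cite{ER} with Ramsey's theorem is a familiar way to analyse hereditary classes. Replacing constants by extra arguments goes back to \cite{Gr1}. Building grids from commuting squares or from products of two lines is classical \cite{BGG}.

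\section{Preliminaries}

Vocabularies are relational and may contain nullary symbols. Equality is available, and structures are nonempty. A \textbf{fact} of a structure is a tuple in one of its relations. We write $\Adj(u,v)$ for the formula saying that $u$ and $v$ occur in a common fact. The \textbf{diagram} of a tuple of distinct elements is the conjunction of all literals true of it, including the inequalities. A universal sentence with $r\geq1$ variables holds in a structure iff it holds in all substructures with at most $r$ elements.

We recall the framework of \cite{JK}. Every relation carries its arity, so empty relations of different arities are distinct. A \textbf{relation operator} is an isomorphism-invariant operation on such relations. For a set $F$ of operators, $\GRA(F)$ is the set of terms built with $F$ from relation symbols. A term is \textbf{satisfiable} if its value is nonempty in some structure. The \textbf{guarded algebra} is $\GRA(e,p,s,\setminus,\dot\cap,\exists)$. Here $e$ is the identity relation, $p$ moves the last coordinate to the front, $s$ swaps the last two coordinates, $\setminus$ is set difference, $\dot\cap$ intersects two relations aligned at their last coordinates, and $\exists$ projects away the last coordinate.

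In $\GF$, quantification has the form $\exists\bar y(\gamma\wedge\psi)$, where the atom $\gamma$ contains all free variables of $\psi$. We also count as \textbf{guarded} the sentences $\exists\bar y\,\theta$ and $\forall\bar x(\gamma\to\exists\bar y\,\theta)$, where $\theta$ is quantifier-free and the atom $\gamma$ contains $\bar x$. Indeed, one can replace $\theta$ by a fresh atom $W(\bar x,\bar y)$ and add $\forall\bar x\bar y(W\to\theta)$. This preserves satisfiability over each domain.

A \textbf{clique guard} is a conjunction of atoms in which any two variables occur together in some conjunct. The logic $\CGNFO$ is built from atoms using $\wedge$, $\vee$, $\exists$, negation of sentences, and $\gamma\wedge\neg\psi$, where $\gamma$ is a clique guard containing the free variables of $\psi$. It contains $\GF$ at the level of sentences.

A \textbf{tile set} is a finite set $\mathbb T$ with two binary relations $\Hor$ and $\Ver$. A tiling assigns tiles to grid points so that horizontal neighbours are in $\Hor$ and vertical neighbours are in $\Ver$. We use three known results.
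\begin{itemize}
\item[(K1)] Every sentence of $\GF$ translates effectively into an equivalent nullary term of the guarded algebra. Satisfiability for that algebra is \textsc{2ExpTime}-complete \cite{JK}.
\item[(K2)] $\CGNFO$ has the finite model property, and its satisfiability problem is in \textsc{2ExpTime} \cite{BCS}.
\item[(K3)] A tile set tiles $\mathbb N^2$ iff it tiles $\mathbb Z^2$, and this problem is $\Pi^0_1$-complete. The tile sets that tile some torus $\mathbb Z_n^2$ are recursively inseparable from those that do not tile $\mathbb N^2$. These are theorems of Berger and of Gurevich and Koryakov; see \cite{BGG}.
\end{itemize}

\begin{lemma}\label{constants}
Statement \textup{(K2)} remains true when constant symbols are allowed and guards need not mention them.
\end{lemma}
\begin{proof}
Turn the constants $\bar z=z_1,\dots,z_d$ into variables. Replace each relational atom $R(\bar t)$ by $R'(\bar z,\bar t)$, and relativize each quantifier $\exists x$ to a fresh atom $U(\bar z,x)$. To the possibly empty guard of each negation, add $U(\bar z,z_1)$ and the atoms $U(\bar z,x)$ for the variables $x$ of that guard. The result is again a clique guard. Finally, conjoin all $U(\bar z,z_i)$ and quantify $\bar z$ existentially. A model of the old sentence gives a model of the new one with $U$ full. A model of the new sentence gives a model of the old one on the set $\{x\mid U(\bar z,x)\}$. The translation is polynomial.
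\end{proof}

\section{An algebra for clique guards and its extensions}\label{sec:algebra}

For $R$ and $S$ of the same positive arity and $T$ binary, let
\[
\Delta(R,S,T)=\{(\bar x,y,z)\mid R(\bar x,y),\ S(\bar x,z),\ T(y,z)\}.
\]
On inputs of other arities, $\Delta$ returns the empty nullary relation. We put
\[
\CGA(F)=\GRA(\{e,p,s,\setminus,\dot\cap,\exists,\Delta\}\cup F),\qquad \CGA=\CGA(\varnothing).
\]

\begin{definition}
An operator $f$ is \textbf{existential} if, for each sequence of input arities, its output is defined by a formula $\exists\bar y\,\theta(\bar x,\bar y)$, where $\theta$ is quantifier-free over symbols $R_1,\dots,R_m$ for the inputs. With a fresh symbol $P$, the universal sentence
\[
\forall\bar x\,\forall\bar y\,\bigl(\theta(\bar x,\bar y)\to P(\bar x)\bigr)
\]
is a \textbf{closure sentence} of $f$. The operator has \textbf{fixed type} if it returns the empty nullary relation on all but one sequence of arities.
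\end{definition}

We always assume that the defining formula can be computed from the name of the operator and the input arities.

Tameness asks whether a universal sentence survives two changes to a structure: duplicating elements and removing the connection between two elements. The next definition treats both at once.

\begin{definition}
Let $\fM$ be a structure, $G$ a finite simple graph with vertex set $V\neq\varnothing$, and $h\colon V\to M$ a map with $h(u)\neq h(v)$ for all edges $uv$. The \textbf{lift} of $\fM$ along $(G,h)$ is the structure with domain $V$ in which $R(\bar v)$ holds iff the entries of $\bar v$ form a clique of $G$ and $\fM\models R(h(\bar v))$. Sets of size at most one count as cliques. A vertex is \textbf{dominating} if it is adjacent to all other vertices. The \textbf{defect} of the lift is the set of values of $h$ on the vertices that are not dominating.
\end{definition}

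\begin{definition}
Let $\varphi$ be a universal sentence and $\fM\models\varphi$. A lift of $\fM$ is \textbf{bad} if it violates $\varphi$. A \textbf{hub set} of $\fM$ is a set that meets the defect of every bad lift. The sentence $\varphi$ is \textbf{tame} if, for some $d\in\mathbb N$, every model of $\varphi$ has a hub set with at most $d$ elements. An existential operator is \textbf{tame} if all its closure sentences are.
\end{definition}

We can now state the main result.

\begin{theorem}\label{main}
Let $F$ be a set of existential operators.
\begin{enumerate}
\item If all members of $F$ are tame, then $\CGA(F)$ has the finite model property and its satisfiability problem is decidable. If, moreover, $F$ is finite and its members have fixed type, the problem is \textsc{2ExpTime}-complete.
\item Otherwise, satisfiability for $\CGA(F)$ is $\Pi^0_1$-complete and finite satisfiability is undecidable.
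\end{enumerate}
\end{theorem}

The two parts are proved in Sections~\ref{sec:dec} and~\ref{sec:undec}. First we show that a failure of tameness always has a small witness.

Let $\varphi$ be universal with $r$ variables. Let $\fA$ be a finite structure and $H\subsetneq A$. By \textbf{$n$ copies of $\fA$ over $H$} we mean $n$ embeddings of $\fA$ into some structure that agree on $H$ and have pairwise disjoint images outside $H$. The images of $A\setminus H$ are the \textbf{blocks}. We call $(\fA,H)$ a \textbf{seed} of $\varphi$ if
\begin{itemize}
\item $|A|\le r$, and $\fA$ has a bad lift with at most $r$ vertices whose defect avoids $H$;
\item for every $n$, some model of $\varphi$ contains $n$ copies of $\fA$ over $H$.
\end{itemize}

\begin{lemma}\label{seed}
A universal sentence is tame iff it has no seed.
\end{lemma}
\begin{proof}
The defect of a bad lift is nonempty. Otherwise $G$ is complete and $h$ is injective, so the lift is isomorphic to a substructure of a model. Hence $n$ copies of a seed give $n$ disjoint nonempty defects, and a sentence with a seed is not tame.

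For the converse, note that each bad lift restricts to a bad lift with at most $r$ vertices, and restriction can only shrink the defect. So only such small lifts matter. The union of a maximal disjoint family of their defects is a hub set. If $\varphi$ is not tame, there are therefore models with arbitrarily many small bad lifts whose defects are pairwise disjoint.

The images of these lifts have at most $r$ elements, and at most $r$ of the lifts can have the same image. By the sunflower lemma \cite{ER}, we find arbitrarily many of the lifts whose images pairwise intersect in exactly one set $H$. Discard the at most $r$ lifts whose defects meet $H$. Enumerate $H$ and the rest of each image. There are only finitely many possibilities for the diagram of an enumerated image together with the size of $H$ and the lift. One possibility thus occurs arbitrarily often over a common $H$, and it is a seed.
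\end{proof}

\begin{proposition}\label{meta}
It is decidable whether a universal sentence is tame.
\end{proposition}
\begin{proof}
There are finitely many candidates for a seed, and the first condition on seeds is decidable. Consider the second. Call a sequence of copies over $H$ \emph{uniform} if, for each $j\le r$, the diagram of $H$ followed by $j$ blocks in increasing order does not depend on the choice of blocks. By Ramsey's theorem, the second condition gives a model that consists of a uniform sequence of $r$ copies.

Conversely, such a model can be stretched to $n$ copies for any $n$. A tuple that meets $j\le r$ blocks is declared a fact iff the corresponding tuple in the first $j$ blocks is one. Other tuples are not facts. Any $r$ elements then induce a structure that embeds in the given model, so $\varphi$ holds. It thus suffices to inspect finitely many finite structures.
\end{proof}

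\begin{example}
Composition has the closure sentence $\forall xyz(R(x,y)\wedge S(y,z)\to P(x,z))$. Disjoint triangles form a model, and removing the edge $xz$ from one triangle gives a bad lift. So composition is not tame. Neither is ``$x$ has two $R$-successors'': take disjoint $R$-edges with $P$ empty, and duplicate the head of one edge.

A Boolean conjunctive query is tame, because $h$ is a homomorphism and so there are no bad lifts. The nullary operator ``$R$ has $k$ pairwise disjoint edges'' does have bad lifts, but it is tame too. If it had a seed, we could place the $k$ disjoint edges of the bad lift in $k$ different copies, and they would remain disjoint.
\end{example}

\section{Decidable extensions}\label{sec:dec}

A tame sentence can be verified in $\CGNFO$ once its hubs are named.

\begin{lemma}\label{verify}
For every tame sentence $\varphi$ there is a sentence $\varphi^*$ of $\CGNFO$, with additional constants and one additional binary symbol, such that a structure satisfies $\varphi$ iff it has an expansion satisfying $\varphi^*$.
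\end{lemma}
\begin{proof}
Let $\varphi$ have $r$ variables and let $d\geq1$ bound the size of hub sets. Take constants $z_1,\dots,z_d$ and a binary symbol $E$. The first conjuncts of $\varphi^*$ say that $E$ is symmetric, that $E(z_l,x)$ holds for all $l$ and $x$, and that $\Adj(u,v)$ implies $E(u,v)$. All of these are guarded.

There is one further conjunct for each pair $(G,\fN)$, where $G$ is a graph on $\{1,\dots,n\}$ with $n\le r$, and $\fN$ is a structure on the same set that violates $\varphi$ and has all its facts inside cliques of $G$. For a clique $K$, let $\delta_K$ be the diagram of $K$ in $\fN$, written in the variables $x_i$ with $i\in K$. The conjunct is
\begin{equation}\label{forbid}
\neg\exists x_1\dots x_n\Bigl(\bigwedge_{ij\text{ edge}}E(x_i,x_j)\ \wedge\bigwedge_{K\text{ clique}}\delta_K\ \wedge\bigwedge_{i\text{ not dominating}}\ \bigwedge_{l}x_i\neq z_l\Bigr).
\end{equation}
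The variables of each negated atom form a clique of $G$. They are therefore guarded by $E$-atoms, or by $x_i=x_i$ if there is only one. So $\varphi^*$ is in $\CGNFO$.

Suppose $\fM\models\varphi$. Let $E$ be full and let the constants cover a hub set. A tuple violating \eqref{forbid} would exhibit $\fN$ as a bad lift whose defect avoids the hub set. Hence $\varphi^*$ holds.

Conversely, suppose an expansion of $\fM$ satisfies $\varphi^*$, but distinct elements $m_1,\dots,m_n$ with $n\le r$ induce a structure $\fN$ that violates $\varphi$. Join $i\neq j$ in $G$ iff $E(m_i,m_j)$. The facts of $\fN$ lie in cliques, and $i$ is dominating whenever $m_i$ is the value of a constant. So $m_1,\dots,m_n$ violates \eqref{forbid}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Given a term $\mathcal T$, take a relation symbol $P_{\mathcal S}$ for each subterm $\mathcal S$, with $P_R=R$ for relation symbols. Suppose $\mathcal S=f(\mathcal S_1,\dots,\mathcal S_m)$, and let $\exists\bar y\,\theta$ define $f$ on the inputs $P_{\mathcal S_1},\dots,P_{\mathcal S_m}$. Write down
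\[
\forall\bar x\,\bigl(P_{\mathcal S}(\bar x)\to\exists\bar y\,\theta\bigr)
\qquad\text{and}\qquad
\forall\bar x\bar y\,\bigl(\theta\to P_{\mathcal S}(\bar x)\bigr).
\]
Together with $\exists\bar x\,P_{\mathcal T}(\bar x)$, these sentences are satisfiable over the same domains as $\mathcal T$.

The first sentence is guarded. The second is a closure sentence. For the seven operators of $\CGA$, it is in $\CGNFO$ as it stands. For $f\in F$ we replace it using Lemma~\ref{verify}, with fresh additional symbols each time. Lemma~\ref{constants} now gives the finite model property. Decidability follows, since terms translate into $\mathrm{FO}$ and so unsatisfiability is recursively enumerable.

If $F$ consists of finitely many operators of fixed type, the sentences $\varphi^*$ have bounded size and the translation is polynomial. This gives the \textsc{2ExpTime} upper bound. The lower bound is in (K1).
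\end{proof}

\section{Undecidable extensions}\label{sec:undec}

Throughout this section, $\varphi$ is a universal sentence that is not tame, and $(\fA,H)$ is a seed of it. An \textbf{instance} of $\varphi$ is $\varphi$ rewritten with a fresh set of relation symbols. A \textbf{clique rule} is a sentence $\forall\bar x(\gamma\to\theta)$, where $\gamma$ is a clique guard made of relational atoms and containing all of $\bar x$, and $\theta$ is quantifier-free. Clique rules belong to the loosely guarded fragment.

\begin{proposition}\label{reduction}
From a tile set $\mathbb T$ one can compute a finite conjunction $\chi_{\mathbb T}$ of guarded sentences, clique rules and instances of $\varphi$ with the following properties.
\begin{enumerate}
\item[(a)] If $\chi_{\mathbb T}$ is satisfiable, then $\mathbb T$ tiles $\mathbb N^2$.
\item[(b)] Let $\mathbb D$ be $\mathbb Z$, or $\mathbb Z_n$ with $3\mid n$. If $\mathbb T$ tiles $\mathbb D^2$, then $\chi_{\mathbb T}$ has a model, which is finite if $\mathbb D$ is.
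\end{enumerate}
\end{proposition}

The \textbf{free amalgam} of $n$ copies of $\fA$ over $H$ consists of these copies and has no fact that meets two blocks. We are in the \textbf{sparse case} if all free amalgams satisfy $\varphi$, and in the \textbf{dense case} otherwise. In the sparse case, $\varphi$ forces a local link, which we use to close the squares of a grid. In the dense case it forces links between unrelated tuples, and we obtain the grid as a product of two lines.

\subsection{The sparse case}

\begin{lemma}\label{sparse}
In the sparse case there are diagrams $\alpha(\bar z,\bar x,u)$ and $\beta(\bar z,\bar x,v)$, with $\bar x$ of length $k\geq1$, such that the following hold.
\begin{enumerate}
\item[(S1)] $\varphi$ implies $\alpha(\bar z,\bar x,u)\wedge\beta(\bar z,\bar x,v)\to u=v\vee\Adj(u,v)$.
\item[(S2)] Some model of $\varphi$ consists of a tuple $\bar z$ and infinitely many disjoint blocks $\{\bar x_i,u_i,v_i\}$ satisfying $\alpha(\bar z,\bar x_i,u_i)$ and $\beta(\bar z,\bar x_i,v_i)$, and no fact meets two blocks.
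\item[(S3)] Either $u_i\ne v_i$ for all $i$ (\textbf{edge type}), or $u_i=v_i$ for all $i$ and $\alpha,\beta$ are the same diagram (\textbf{twin type}).
\end{enumerate}
\end{lemma}
\begin{proof}
Consider finite graphs $\Gamma$ whose vertices are labelled by elements of $A\setminus H$, with different labels on adjacent vertices. Let $\fA[\Gamma]$ be the lift of $\fA$ obtained by adding the elements of $H$ to $\Gamma$ as dominating vertices, each mapped to itself. Call $\Gamma$ \emph{good} if $\fA[\Gamma]\models\varphi$. We write $+$ for disjoint union and $n\Gamma$ for the union of $n$ copies.

Let $(G,h)$ be the bad lift of the seed, and let $\Gamma^*$ be the subgraph of $G$ induced by $h^{-1}(A\setminus H)$. The vertices mapped into $H$ are dominating, so $h$ is injective on them. Hence the bad lift embeds in $\fA[\Gamma^*]$, and $\Gamma^*$ is not good.

Let $\Gamma_0$ be the complete graph with one vertex for each label used in $\Gamma^*$. Each $\fA[n\Gamma_0]$ embeds in a free amalgam, so all $n\Gamma_0$ are good. We can pass from $\Gamma_0$ to $\Gamma^*$ in finitely many steps of two kinds. First add the missing vertices one at a time, each joined to all vertices with other labels. Each new vertex is a non-adjacent twin of an old vertex with the same label. Then delete the surplus edges one at a time. Some step leads from a graph $\Gamma$ with all $n\Gamma$ good to a graph $\Gamma'$ with some $n\Gamma'$ not good.

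Let $j\geq1$ be least such that $j\Gamma'+m\Gamma$ is not good for some $m\geq0$. Fix such an $m$ and put $\Lambda=(j-1)\Gamma'+m\Gamma$. Then
\[
\Lambda+\Gamma'\text{ is not good},\qquad \Lambda+n\Gamma\text{ is good for all }n\geq1.
\]
Let $u,v\in\Gamma'$ be the two twins or the ends of the deleted edge. They are not adjacent in $\Gamma'$. Let $\bar x$ list the other vertices of $\Gamma'$, and let $\bar z$ list $H$ and $\Lambda$. Let $\alpha$ and $\beta$ be the diagrams of $(\bar z,\bar x,u)$ and $(\bar z,\bar x,v)$ in $\fA[\Lambda+\Gamma']$.

If $\alpha$ and $\beta$ hold in some structure with $u\ne v$ and $\neg\Adj(u,v)$, then $\bar z,\bar x,u,v$ induce a copy of $\fA[\Lambda+\Gamma']$, so $\varphi$ fails. This is (S1).

For (S2) and (S3), take the union of the chain $\fA[\Lambda+n\Gamma]$. It satisfies the universal sentence $\varphi$, and its blocks are the copies of $\Gamma$. If the step deleted an edge, then $\Gamma$ and $\Gamma'$ agree once $u$ or $v$ is removed. If it added a twin, then removing either twin from $\Gamma'$ leaves $\Gamma$, and one vertex serves as both $u_i$ and $v_i$. Finally, $\bar x$ is nonempty, since otherwise $u_1$ and $v_2$ would contradict (S1).
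\end{proof}

\begin{proof}[Proof of Proposition~\ref{reduction} in the sparse case]
Grid points will be represented by $k$-tuples. We use symbols $N_c$ for $c\in\mathbb Z_3$, $T_t$ for $t\in\mathbb T$, and $\Rt$, $\Up$, $\Diag$. \emph{Each of them takes $\bar z$ as its first arguments}, which we suppress. We also use unary symbols $C_{c,a}$ for $1\le a\le k$, declared pairwise disjoint, and a binary symbol $L$. Free variables are universally quantified. The following axioms are guarded:
\begin{align}
&\exists\bar z\bar x\,N_0(\bar x),\qquad N_c(\bar x)\to\textstyle\bigwedge_a C_{c,a}(x_a)\wedge\bigvee_tT_t(\bar x),\label{g1}\\
&N_c(\bar x)\to\exists\bar y\bar y'\,\bigl(\Rt(\bar x,\bar y)\wedge\Up(\bar x,\bar y')\wedge\Diag(\bar y,\bar y')\bigr),\label{g2}\\
&\Rt(\bar x,\bar y)\wedge N_c(\bar x)\to N_{c+1}(\bar y),\qquad \Up(\bar x,\bar y)\wedge N_c(\bar x)\to N_{c+2}(\bar y),\label{g3}\\
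&\Diag(\bar y,\bar y')\to\exists\bar w\,\bigl(\Up(\bar y,\bar w)\wedge\Rt(\bar y',\bar w)\bigr),\label{g4}\\
&\neg\bigl(\Rt(\bar x,\bar y)\wedge T_t(\bar x)\wedge T_{t'}(\bar y)\bigr)\quad\text{for }(t,t')\notin\Hor,\label{g5}\\
&\neg\bigl(\Up(\bar x,\bar y)\wedge T_t(\bar x)\wedge T_{t'}(\bar y)\bigr)\quad\text{for }(t,t')\notin\Ver.\label{g6}
\end{align}
The remaining axioms will enforce
\begin{equation}\label{star}
N_c(\bar x)\wedge\Rt(\bar x,\bar y)\wedge\Up(\bar x,\bar y')\to\Diag(\bar y,\bar y').\tag{$*$}
\end{equation}
This suffices for (a). Fix $\bar z$ and an origin by \eqref{g1}, and build the bottom row and the left column by \eqref{g2}. Then complete one square after another by \eqref{star} and \eqref{g4}. By \eqref{g3} and \eqref{g1} every point carries a tile, and by \eqref{g5} and \eqref{g6} any choice of such tiles is a tiling.

\emph{Edge type.} For each $c\in\mathbb Z_3$ and $a,b\le k$, take an instance of $\varphi$. With $\alpha$, $\beta$ and $\Adj$ written in its symbols, add the guarded axioms
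\begin{align*}
&\Rt(\bar x,\bar y)\wedge N_c(\bar x)\to\alpha(\bar z,\bar x,y_a),\qquad
\Up(\bar x,\bar y')\wedge N_c(\bar x)\to\beta(\bar z,\bar x,y'_b),\\
&\Adj(u,v)\wedge C_{c+1,a}(u)\wedge C_{c+2,b}(v)\to L(u,v).
\end{align*}
The last line abbreviates one guarded sentence for each relation symbol and pair of argument positions. Add also the clique rules
\[
N_{c+1}(\bar y)\wedge N_{c+2}(\bar y')\wedge\textstyle\bigwedge_{a,b}L(y_a,y'_b)\to\Diag(\bar y,\bar y').
\]
Assume the premise of \eqref{star}. The elements $y_a$ and $y'_b$ lie in the disjoint sets $C_{c+1,a}$ and $C_{c+2,b}$. By (S1) they occur in a common fact of the instance $(c,a,b)$, so $L(y_a,y'_b)$ holds. The clique rule gives \eqref{star}.

\emph{Twin type.} For each $c\in\mathbb Z_3$, $a\le k$ and $(D,c')\in\{(\Rt,c+1),(\Up,c+2)\}$, take an instance of $\varphi$ and add
\[
D(\bar x,\bar y)\wedge N_c(\bar x)\to\alpha(\bar z,\bar x,y_a),\qquad
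\Adj(u,v)\wedge C_{c',a}(u)\wedge C_{c',a}(v)\to u=v.
\]
By (S1), a tuple in $N_c$ has at most one $\Rt$-successor and at most one $\Up$-successor for the given $\bar z$. So \eqref{star} follows from \eqref{g2}.

It remains to prove (b). For $g=(i,j)\in\mathbb D^2$, let $g^{\to}=(i+1,j)$ and $g^{\uparrow}=(i,j+1)$, and say that $g$ has class $i+2j\bmod 3$. If $g$ has class $c$, then $g^\to$ and $g^\uparrow$ have classes $c+1$ and $c+2$. The domain consists of the tuple $\bar z$ of (S2) and the set $\mathbb D^2\times\{1,\dots,k\}$. The point $g$ is represented by $((g,1),\dots,(g,k))$.

Interpret $N_c$, $C_{c,a}$, $\Rt$, $\Up$ and $T_t$ according to the classes, the grid and the tiling, for this $\bar z$ only. Let $\Diag$ consist of the pairs $(g^\to,g^\uparrow)$, and let $L$ consist of the pairs $((g^\to,a),(g^\uparrow,b))$. Then \eqref{g1}--\eqref{g6} and the clique rules hold.

To interpret an instance, we inject the domain into the model of (S2), fixing $\bar z$, and pull back the relations. This makes $\varphi$ true. For the instance $(c,a,b)$ of edge type, give each $g$ of class $c$ its own block $i$. Send the tuple of $g$ to $\bar x_i$, the element $(g^\to,a)$ to $u_i$, and $(g^\uparrow,b)$ to $v_i$. No element is used twice, because the three classes differ. For an instance of twin type do the same, sending $(g^\to,a)$ or $(g^\uparrow,a)$ to $u_i$ according to $D$. Send each remaining element into a further block of its own. The axioms involving $\alpha$ and $\beta$ hold by construction. Those involving $\Adj$ hold because no fact meets two blocks.
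\end{proof}

\subsection{The dense case}

Here we know only that among many blocks, some two are linked. We first sharpen this to a statement about any two tuples.

\begin{lemma}\label{dense}
In the dense case there is a diagram $\alpha(\bar z,\bar x)$, with $\bar x$ of length $\ell\geq1$, such that the following hold.
\begin{enumerate}
\item[(D1)] In a model of $\varphi$, if $\alpha(\bar z,\bar x)$ and $\alpha(\bar z,\bar y)$ hold and $\bar x,\bar y$ are disjoint, then $\Adj(x_a,y_b)$ holds for some $a,b$.
\item[(D2)] Some model of $\varphi$ contains a tuple $\bar z$ and infinitely many disjoint tuples $\bar x_i$ with $\alpha(\bar z,\bar x_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{$(j,m)$-configuration} is a model of $\varphi$ consisting of $jm$ copies of $\fA$ over $H$, whose blocks are divided into $j$ families of size $m$ so that no fact meets two families. Since $(\fA,H)$ is a seed, $(1,m)$-configurations exist for all $m$. A $(j,1)$-configuration is a free amalgam, so none exists for large $j$. Choose $j$ and $m_0$ such that $(j,m)$-configurations exist for all $m$, but there is no $(j+1,m_0)$-configuration.

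In a $(j,nm_0)$-configuration, let $\bar z$ list $H$ and $m_0$ blocks from each of the first $j-1$ families. Cut the last family into $n$ groups of $m_0$ blocks, and list each group block by block. There are finitely many possible diagrams of $\bar z$ followed by a group. As $n$ grows, one diagram $\alpha$ is realized by arbitrarily many groups over the same $\bar z$. Compactness gives (D2).

If (D1) failed, then $\bar z,\bar x,\bar y$ would induce a $(j+1,m_0)$-configuration, with $\bar x$ and $\bar y$ as its last two families.
\end{proof}

Property (D1) does not say which coordinates are linked. The next observation makes this irrelevant.

\begin{lemma}\label{giant}
Suppose a bipartite graph has $3\ell$ vertices on each side, and any $\ell$ left vertices and $\ell$ right vertices span an edge. Then some connected component has more than $2\ell$ vertices on each side.
\end{lemma}
\begin{proof}
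Any $\ell$ vertices on one side have more than $2\ell$ neighbours in total. So it suffices to find a component with at least $\ell$ left vertices, and apply this twice. If there is none, collecting components one by one gives a union of components with between $\ell$ and $2\ell$ left vertices. This union and its complement then both have more than $2\ell$ right vertices, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reduction} in the dense case]
Columns and rows will be represented by tuples of length $3\ell$ satisfying $N_X$ and $N_Y$. These two symbols take $\bar z$ as their first arguments, again suppressed. We also use unary symbols $X,Y$, declared disjoint, and binary symbols $\Same$, $\Next$ and $T_t$. We require $\exists\bar z\bar x\bar y\,(N_X(\bar x)\wedge N_Y(\bar y))$ and, for $D\in\{X,Y\}$,
\[
N_D(\bar x)\to\bigwedge_{a,b}\bigl(D(x_a)\wedge\Same(x_a,x_b)\bigr)\wedge\exists\bar y\,\Bigl(N_D(\bar y)\wedge\bigwedge_{a,b}\Next(x_a,y_b)\Bigr).
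\]
For each pair $I,J$ of $\ell$-element subsets of $\{1,\dots,3\ell\}$, take an instance of $\varphi$. Writing $\bar x_I$ for the subtuple at the positions in $I$, add
\begin{align*}
&N_X(\bar x)\to\alpha(\bar z,\bar x_I),\qquad N_Y(\bar y)\to\alpha(\bar z,\bar y_J),\\
&\Adj(u,v)\wedge X(u)\wedge Y(v)\to\textstyle\bigvee_tT_t(u,v).
\end{align*}
Finally, use clique rules to forbid the following triangles:
\begin{align*}
&\Same(u,u')\wedge T_t(u,v)\wedge T_{t'}(u',v)&&\text{for }t\ne t',\\
&\Same(v,v')\wedge T_t(u,v)\wedge T_{t'}(u,v')&&\text{for }t\ne t',\\
&\Next(u,u')\wedge T_t(u,v)\wedge T_{t'}(u',v)&&\text{for }(t,t')\notin\Hor,\\
&\Next(v,v')\wedge T_t(u,v)\wedge T_{t'}(u,v')&&\text{for }(t,t')\notin\Ver.
\end{align*}

For (a), take a model. For one $\bar z$ it has sequences $\bar x^0,\bar x^1,\dots$ in $N_X$ and $\bar y^0,\bar y^1,\dots$ in $N_Y$, in which all entries of consecutive tuples are related by $\Next$. For $i,j\in\mathbb N$, form a bipartite graph on two copies of $\{1,\dots,3\ell\}$ by joining $a$ to $b$ iff $T_t(x^i_a,y^j_b)$ holds for some $t$. By (D1) for the instance $(I,J)$, there is an edge between $I$ and $J$. So Lemma~\ref{giant} gives a large component. By the first two rules, all its edges carry the same unique tile, and we place that tile at $(i,j)$.

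The large components for $(i,j)$ and $(i+1,j)$ share a right vertex, since each has more than $2\ell$ of the $3\ell$. The third rule then shows that their tiles are in $\Hor$. The fourth rule handles $\Ver$ in the same way.

For (b), let the domain consist of $\bar z$ and the set $\{X,Y\}\times\mathbb D\times\{1,\dots,3\ell\}$. The pair $(D,i)$ gives a tuple of $N_D$, whose entries are put in $D$. Let $\Same$ relate the entries of one such tuple, and let $\Next$ relate the entries of $(D,i)$ to those of $(D,i+1)$. Let $T_t$ relate all entries of $(X,i)$ to all entries of $(Y,j)$ iff the tile at $(i,j)$ is $t$.

For the instance $(I,J)$, inject the domain into the model of (D2), fixing $\bar z$, and pull back the relations. Send the $I$-subtuple of each column and the $J$-subtuple of each row onto a tuple $\bar x_i$ of its own. Send each remaining element into a further such tuple. The axiom involving $\Adj$ holds because every pair in $X\times Y$ carries a tile. The other axioms hold by construction.
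\end{proof}

\subsection{Back to the algebra}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $f\in F$ have a closure sentence $\varphi$ that is not tame. We turn $\chi_{\mathbb T}$ into a nullary term of $\CGA(\{f\})$ that is satisfiable over the same domains.

Conjunction of nullary terms is $\dot\cap$, and guarded sentences are handled by (K1). An inclusion $\mathcal S\subseteq P$ of arity $n$ is expressed by $\exists\exists e\setminus\exists^n(\mathcal S\setminus P)$. An instance of $\varphi$ is the inclusion $f(R_1,\dots,R_m)\subseteq P$.

Consider a clique rule $\forall x_1\dots x_n(\gamma\to\theta)$ with $n\geq2$, and take fresh symbols $E$ and $K$. The terms $\mathcal K_2=E$ and $\mathcal K_{i+1}=\Delta(\mathcal K_i,\mathcal K_i,E)$ define the tuples with $E(x_a,x_b)$ for all $a<b$. Replace the rule by three requirements:
\begin{itemize}
\item each atom of $\gamma$ implies $E$ on all pairs of its arguments;
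\item $\mathcal K_n\subseteq K$;
\item $\forall\bar x\,(K(\bar x)\to(\gamma\to\theta))$.
\end{itemize}
The first and third are guarded. Together the three imply the rule, and any model of the rule satisfies them when $E$ and $K$ are full.

By Proposition~\ref{reduction} and (K3), the resulting term is satisfiable iff $\mathbb T$ tiles $\mathbb N^2$. This gives $\Pi^0_1$-hardness, and membership holds because terms translate into $\mathrm{FO}$. A tiling of $\mathbb Z_n^2$ yields one of $\mathbb Z_{3n}^2$. So finite satisfiability of the term separates the two inseparable sets of (K3), and is undecidable.
\end{proof}

\begin{corollary}
Among the extensions of $\CGA$ by existential operators of fixed type, there is a largest one with decidable satisfiability. It is generated by the tame operators and has a decidable syntax. Such an extension is contained in it iff it has the finite model property.
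\end{corollary}
\begin{proof}
Combine Theorem~\ref{main} and Proposition~\ref{meta}. For the last claim, recall that the finite model property implies decidability.
\end{proof}

Lemma~\ref{verify} and Proposition~\ref{reduction} also give a dichotomy that does not mention algebras. For a universal sentence $\varphi$, the loosely guarded fragment together with arbitrarily many instances of $\varphi$ is decidable iff $\varphi$ is tame. In that case even $\CGNFO$ with these instances is decidable.

\section{Extensions of the guarded algebra}\label{sec:nodelta}

For one natural class of operators, the same boundary holds without $\Delta$. An operator of fixed type is \textbf{conjunctive} if it is defined by a formula $\exists\bar y\,(R_1(\bar t_1)\wedge\dots\wedge R_m(\bar t_m))$ in which each input symbol is used once and each output variable occurs.

\begin{proposition}
An extension of the guarded algebra by conjunctive operators is decidable iff, in each of these operators, any two output variables share an atom.
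\end{proposition}
\begin{proof}
Suppose the condition holds for an operator. A match of its atoms in a lift maps to a match in the original model, and its output entries form a clique. So the closure sentence has no bad lifts, and Theorem~\ref{main} applies.

Now let $u,v$ be output variables that share no atom. We use the closure sentence together with $\forall\bar x(P(\bar x)\to D(u,v))$, where $D$ is fresh. Join two variables if they share an atom.

Suppose there is no path from $u$ to $v$. Require each $R_i$ to contain all constant tuples. Assigning one element to the component of $u$ and any element to the other variables shows that $D$ is full. Conversely, all the requirements hold when the new relations are full. With $D$ as a guard we can express every sentence $\forall x\forall y\exists z\,\theta$ with equality, and this class is undecidable \cite{Gold}.

Suppose there is a path. Let $\bar t_i'$ result from $\bar t_i$ by replacing all variables other than $u$ and $v$ by $x$. Require $\Rt(x,u)\to R_i(\bar t_i')$ if $u$ occurs in $\bar t_i$, require $\Up(x,v)\to R_i(\bar t_i')$ if $v$ occurs in it, and require $\forall x\,R_i(\bar t'_i)$ otherwise. These sentences are guarded, and they enforce
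\[
\Rt(x,u)\wedge\Up(x,v)\to D(u,v).
\]
Conversely, take a structure satisfying this rule. Interpret each $R_i$ minimally and let $P$ be the output of the operator. In any match, the inner variables of a simple path from $u$ to $v$ take one common value $x$, and $\Rt(x,u)$ and $\Up(x,v)$ hold. So all the requirements are met. Taking $D=\Diag$, $k=1$ and $\bar z$ empty, we have enforced \eqref{star}, and axioms \eqref{g1}--\eqref{g6} encode the tiling problem.
\end{proof}

\section{Conclusion}

We have classified all extensions of the clique-guarded algebra by existential operators. Apart from naming boundedly many hub elements, such operators offer nothing decidable beyond clique-guarded negation.

Two questions remain open. The first is whether the dichotomy extends to all first-order definable operators. Our argument needs the closure sentences to be preserved under substructures, and quantifier alternation destroys this. The second is the classification of all existential operators over the guarded algebra without $\Delta$, and over the two-variable algebra of \cite{JK}. The answer there will be different in general. For example, in the absence of equality, the triguarded fragment \cite{KRS} adds the full binary relation to $\GF$ and remains decidable, although that operator is not tame.

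\begin{thebibliography}{99}\small

\bibitem{ABN} H.~Andr\'eka, J.~van Benthem and I.~N\'emeti. Modal languages and bounded fragments of predicate logic. \emph{J. Philosophical Logic} 27, 1998.

\bibitem{BCS} V.~B\'ar\'any, B.~ten Cate and L.~Segoufin. Guarded negation. \emph{J. ACM} 62(3), 2015.

\bibitem{BKP} B.~Bednarczyk, D.~Kojelis and I.~Pratt-Hartmann. The adjacent fragment and Quine's limits of decision. arXiv:2409.01231.

\bibitem{vB} J.~van Benthem. Dynamic bits and pieces. ILLC report LP-97-01, 1997.

\bibitem{BCV} J.~van Benthem, B.~ten Cate and J.~V\"a\"an\"anen. Lindstr\"om theorems for fragments of first-order logic. \emph{Logical Methods in Computer Science} 5(3), 2009.

\bibitem{BGG} E.~B\"orger, E.~Gr\"adel and Y.~Gurevich. \emph{The Classical Decision Problem}. Springer, 1997.

\bibitem{CC} B.~ten Cate and J.~Comer. Craig interpolation for decidable first-order fragments. In \emph{FoSSaCS}, 2024.

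\bibitem{ER} P.~Erd\H{o}s and R.~Rado. Intersection theorems for systems of sets. \emph{J. London Math. Soc.} 35, 1960.

\bibitem{Fiuk} O.~Fiuk. The guarded fragment with nested equivalences. arXiv:2605.15072.

\bibitem{GMV} H.~Ganzinger, C.~Meyer and M.~Veanes. The two-variable guarded fragment with transitive relations. In \emph{LICS}, 1999.

\bibitem{Gold} W.~Goldfarb. The unsolvability of the G\"odel class with identity. \emph{J. Symbolic Logic} 49, 1984.

\bibitem{Gr1} E.~Gr\"adel. On the restraining power of guards. \emph{J. Symbolic Logic} 64, 1999.

\bibitem{Gr2} E.~Gr\"adel. Decision procedures for guarded logics. In \emph{CADE}, 1999.

\bibitem{GIKK} V.~Guti\'errez-Basulto, Y.~Ib\'a\~nez-Garc\'ia, R.~Kontchakov and E.~Kostylev. Queries with negation and inequalities over lightweight ontologies. \emph{J. Web Semantics} 35, 2015.

\bibitem{HO} I.~Hodkinson and M.~Otto. Finite conformal hypergraph covers and Gaifman cliques in finite structures. \emph{Bull. Symbolic Logic} 9, 2003.

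\bibitem{J} R.~Jaakkola. Ordered fragments of first-order logic. arXiv:2103.08046.

\bibitem{JK} R.~Jaakkola and A.~Kuusisto. Algebraic classifications for fragments of first-order logic and beyond. arXiv, 2020. Conference version in \emph{CSL}, 2023.

\bibitem{KRS} E.~Kiero\'nski, S.~Rudolph and M.~\v{S}imkus. The triguarded fragment. arXiv:2608.02013.

\bibitem{Marx} M.~Marx. Tolerance logic. \emph{J. Logic, Language and Information} 10, 2001.

\bibitem{MO} J.~Michaliszyn and J.~Otop. Decidable elementary modal logics. In \emph{LICS}, 2012.

\bibitem{OP} M.~Otto and R.~Piro. A Lindstr\"om characterisation of the guarded fragment and of modal logic with a global modality. In \emph{Advances in Modal Logic} 7, 2008.

\end{thebibliography}

\end{document}
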